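\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal time scale for the KdV-KdV system]{The optimal time scale of uniform Sobolev bounds for the two-dimensional KdV-KdV Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional KdV-KdV Boussinesq system with small parameter $\epsilon$ and irrotational data in $H^s$, $s>3/2$. We prove that the solution exists and is bounded in $H^s$, uniformly in $\epsilon$, on a time interval of order $\epsilon^{-2}$. No smallness, spatial decay or low frequency condition is imposed on the data. We also prove that this order is optimal for uniform bounds: arbitrarily small data can become arbitrarily large in $H^s$ in a time $O(\epsilon^{-2})$.
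\end{abstract}
\maketitle

\section{Introduction}

\subsection{General setting}

Long water waves of small amplitude are described, up to terms of second order in a small parameter $\epsilon$, by the {\it abcd} Boussinesq systems of \cite{BCS}, \cite{BCL},
\begin{equation}\label{abcd}
\left\{\begin{array}{l}
\eta_t+\nabla\cdot\bv+\epsilon[\nabla\cdot(\eta\bv)+a\nabla\cdot\Delta\bv-b\Delta\eta_t]=0,\\
\bv_t+\nabla\eta+\epsilon[\frac12\nabla|\bv|^2+c\nabla\Delta\eta-d\Delta\bv_t]=0.
\end{array}\right.
\end{equation}
The unknowns are the surface elevation $\eta$ and a horizontal velocity $\bv$. Two time scales are built into these models. At times of order $\epsilon^{-1}$ the bracketed terms have had an effect of order one. At times of order $\epsilon^{-2}$ so may the terms discarded in the derivation. One would like to know how much of this range is covered by bounds that are uniform in $\epsilon$.

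For most of the family, the scale $\epsilon^{-1}$ was reached in \cite{MSZ}, \cite{SX0}, \cite{Bu}, \cite{SWX}. In two dimensions dispersion can give more. Selberg and Tesfahun \cite{ST} obtained $\epsilon^{-3/2+}$ when $a<0$ and $b=c=d=0$. See also \cite{PSTT} for a Whitham-Boussinesq system, and \cite{Sym}, which discusses fully symmetric variants of \eqref{abcd}.

The case left aside by the symmetrization method is the {\it KdV-KdV} system, $b=d=0$, $a=c>0$. Its dispersion relation vanishes on a circle of radius of order $\epsilon^{-1/2}$, and the quadratic part of its Hamiltonian is indefinite. Linares, Pilod and Saut \cite{LPS} proved that it is well-posed for irrotational data in $H^s(\R^2)$, $s>3/2$, on times of order $\epsilon^{-1/2}$. Saut and Xu \cite{SX2}, following their one-dimensional work \cite{SX1}, used normal forms to reach $\epsilon^{-2/3}$ for irrotational data of mean zero in $H^s$, $s\ge5$. They stated the scale $\epsilon^{-1}$ as an open problem. We know of no longer time in the literature.

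In this paper we keep exactly the hypotheses of \cite{LPS} and reach the scale $\epsilon^{-2}$. We then show that uniform $H^s$ bounds fail on every longer scale. The obstruction is a three-wave resonance, in which a long wave feeds two short waves travelling in opposite directions, with frequencies near the circle just mentioned. The main part of the existence proof is an estimate of this interaction with no loss, not even a logarithmic one.

\subsection{Organization of the paper}
Section 2 describes the dispersion relation and the frequency decomposition adapted to it. In Section 3 we state the two theorems, establish linear and trilinear estimates, and prove the uniform bounds. Optimality is proved in Section 4.

\subsection{Notations}
Implicit constants depend at most on $s$. We write $D=-i\nabla$, $\cR=\nabla/|D|$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Coordinates in the plane are written $x=(x',x'')$ and $\xi=(\xi',\xi'')$. The scalar product of $L^2(\R^2)$ is $(\cdot,\cdot)$. A norm $\|\cdot\|$ without subscript is that of $L^2(\R_t\times\R^2_x)$, and $L^pL^q$ means $L^p_tL^q_x$. The {\it spectrum} of a function is the support of its Fourier transform in $x$.

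Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $N$ set $P_{\le N}=\chi(|D|/N)$, $P_N=P_{\le N}-P_{\le N/2}$ and $u_N=P_Nu$. Let
$$\Lambda(\xi)=\Lambda(|\xi|)=|\xi|-|\xi|^3,\qquad \cL=\partial_t+i\Lambda(D).$$
Solutions of $\cL f=0$ are called {\it free waves}, and $|\tau+\Lambda(\xi)|$ is the {\it modulation}. We denote by $M_{<L}$ the space-time multiplier $\chi((\tau+\Lambda(\xi))/L)$, and $M_{\ge L}=1-M_{<L}$. The function $M_{<L}f$ is an average of the functions $e^{-it'\Lambda}f(t-t')$ against a measure of bounded mass. Hence $M_{<L}$ is bounded on $L^pL^2$. For any interval $J$,
\begin{equation}\label{M}
\|M_{\ge L}(1_Jf)\|\lesssim L^{-1}\|\cL f\|+L^{-1/2}\|f\|_{L^\infty L^2},
\end{equation}
and the last term is absent when $J=\R$.

\section{The dispersion relation}

With the normalization $a=c=1$, the KdV-KdV system is
\begin{equation}\label{KdV}
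\left\{\begin{array}{l}
\eta_t+(1+\epsilon\Delta)\nabla\cdot\bv+\epsilon\nabla\cdot(\eta\bv)=0,\\
\bv_t+(1+\epsilon\Delta)\nabla\eta+\frac\epsilon2\nabla|\bv|^2=0,
\end{array}\right.\qquad x\in\R^2,\quad \curl\bv=0.
\end{equation}

\subsection{Scaling and diagonalization}
The pair $\epsilon(\eta,\bv)(\sqrt\epsilon\,t,\sqrt\epsilon\,x)$ solves \eqref{KdV} with $\epsilon=1$. For this rescaled pair, still written $(\eta,\bv)$, put $u=\eta-i\cR\cdot\bv$. Then $\eta=\operatorname{Re}u$, $\bv=\cR\operatorname{Im}u$, and the system is equivalent to
\begin{equation}\label{eq}
\cL u=Q(u,u),\qquad Q(u,\tilde u)=-\tfrac12\nabla\cdot(\eta\tilde\bv+\tilde\eta\bv)-\tfrac i2|D|(\bv\cdot\tilde\bv).
\end{equation}
For $h>0$ define
$$\|u\|_{H^s_h}=h^{-1}\|\langle D/h\rangle^su\|_{L^2},\qquad T_*=h^{-5}.$$
When $h=\sqrt\epsilon$, this is the $H^s$ norm of the original unknowns, and $T_*$ corresponds to the original time $\epsilon^{-2}$.

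If $\zeta=\operatorname{Re}U$ and $V=\cR\operatorname{Im}U$, then $2Q(U,w)=|D|A_Uw+|D|B_U\bar w$, where
\begin{equation}\label{AB}
\begin{split}
A_Uw&=\tfrac i2\cR\cdot(\zeta\cR w)-\tfrac12\cR\cdot(Vw)-\tfrac12V\cdot\cR w,\\
B_Uw&=-\tfrac i2\cR\cdot(\zeta\cR w)-\tfrac12\cR\cdot(Vw)+\tfrac12V\cdot\cR w.
\end{split}
\end{equation}
The operator $A_U$ is skew-adjoint, because $\cR$ is.

\subsection{Resonances}
The group velocity is $\nabla\Lambda=(1-3|\xi|^2)\xi/|\xi|$. Its modulus exceeds the long wave speed $1$ exactly when $|\xi|>r_*:=\sqrt{2/3}$. There are no three-wave resonances below this radius.

\begin{lemma}\label{res}
Let $r_1\ge r_2\ge r_3>0$, $r_1\le r_2+r_3$ and $r_1\le r_*+r_3/100$. Then, for all signs,
$$|\Lambda(r_1)\pm\Lambda(r_2)\pm\Lambda(r_3)|\gtrsim\begin{cases}r_3r_1^2&\text{if }r_1\le1/2,\\ r_3^2&\text{if }r_1\ge1/2.\end{cases}$$
\end{lemma}

\begin{proof}
We have $r_1<0.83$, so $\Lambda(r_j)\sim r_j$. This settles the signs $(+,+)$. Next,
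$$\Lambda(r_2)+\Lambda(r_3)-\Lambda(r_1)=(r_2+r_3-r_1)(1-r_1^2)+r_2(r_1^2-r_2^2)+r_3(r_1^2-r_3^2).$$
All three terms are nonnegative. The last is $\gtrsim r_3r_1^2$ if $r_3\le3r_1/4$, and otherwise the first is $\gtrsim r_1$.

It remains to bound $\Lambda(r_1)+\Lambda(p)-\Lambda(q)$ from below, where $\{p,q\}=\{r_2,r_3\}$. If $r_1\le1/2$, it is at least $\Lambda(p)$. If $p\ge1/2$, it is at least $\frac14+\frac14-\frac25$. If $p\le1/2\le r_1$, we use $(3r^2-1)_+\le r/r_*$ on $[0,r_*]$ to get
$$\Lambda(q)-\Lambda(r_1)\le\int_{r_1-p}^{r_1}(3r^2-1)_+\,dr\le\int_{r_*-p}^{r_*}\frac r{r_*}\,dr+\frac{p^2}{20}\le p-\frac{11}{20}p^2\le\Lambda(p)-\frac{p^2}{20}.\qedhere$$
\end{proof}

Suppose that $f,g,z$ are localized in dyadic annuli, with $z$ at frequency $K$. Then $\int(Q(f,g),z)\,dt$ is $K$ times a finite sum of integrals $\iint f_1f_2f_3$. The factors are obtained from $f,g,z$ by multipliers with $O(1)$ kernels in $L^1$, and possibly by conjugation. These multipliers commute with $\cL$ and are bounded in all our norms, so we usually omit them. If the resonance function for the relevant signs exceeds $6L$ in modulus, then
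\begin{equation}\label{split}
\iint f_1f_2f_3=\iint f_1^>f_2f_3+\iint f_1^<f_2^>f_3+\iint f_1^<f_2^<f_3^>.
\end{equation}
Here $<$ and $>$ stand for $M_{<L}$ and $M_{\ge L}$, applied before any conjugation.

\subsection{Frequency decomposition}
Fix
$$N_1=2^{-8},\qquad N_0=2^{-30},\qquad\beta_0=N_0/1000,\qquad\beta_1=\beta_0/100,$$
and a small absolute constant $c_1$. Take a Whitney cover of $\{|\xi|>r_*\}$ by discs $\kappa=B(\xi_\kappa,c_1\beta_\kappa)$, where $\beta_\kappa=|\xi_\kappa|-r_*$, with an adapted partition of unity $\chi_\kappa$. We call these discs {\it caps}. There are $O(1+\beta^{-1})$ caps with $\beta_\kappa\sim\beta$. Let $K_\kappa\ge1$ be the least dyadic number with $K_\kappa\ge|\xi_\kappa|$. To a cap we attach the disc of velocities
$$\Gamma_\kappa=\overline B\big(\nabla\Lambda(\xi_\kappa),\,20c_1|\xi_\kappa|\beta_\kappa\big).$$

The circle $|\xi|=r_*$ is contained in one further piece, with index $\kappa=\circ$. Its cutoff $\chi_\circ$ is radial, equals $1$ for $N_1/8\le|\xi|\le r_*+2\beta_1$, and is supported in $N_1/16\le|\xi|\le r_*+3\beta_1$. We set $\Gamma_\circ=\overline B(0,1+30\beta_1)$ and $K_\circ=\beta_\circ=1$. For every index, $\sigma_\kappa=\min(\beta_\kappa,1)$ and $u_\kappa=\chi_\kappa(D)u$.

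For $|\xi|\ge|\tilde\xi|\ge r_*$ one has $|\nabla\Lambda(\xi)|=1+3(|\xi|^2-r_*^2)$ and $|\nabla\Lambda(\xi)-\nabla\Lambda(\tilde\xi)|\gtrsim|\xi||\xi-\tilde\xi|$. Hence, for $c_1$ small, caps satisfy
\begin{equation}\label{sep}
\begin{aligned}
\dist(\Gamma_\kappa,B(0,1))&\gtrsim K_\kappa\beta_\kappa,\\
\dist(\Gamma_\kappa,\Gamma_\circ)&\gtrsim K_\kappa^2&&\text{if }\beta_\kappa\ge\beta_0/2,\\
\dist(\Gamma_\kappa,\Gamma_{\tilde\kappa})&\gtrsim K_\kappa^2&&\text{if }|\xi_{\tilde\kappa}|\le|\xi_\kappa|\text{ and }|\xi_\kappa-\xi_{\tilde\kappa}|\ge|\xi_\kappa|/4.
\end{aligned}
\end{equation}

\section{The KdV-KdV system on times of order $\epsilon^{-2}$}

We rely on the following local theory. From now on $H^s$ also stands for $H^s(\R^2)\times H^s(\R^2)^2$.

\begin{theoremA}[{\cite[Theorem 1]{LPS}}]
Let $s>3/2$, $0<\epsilon\le1$ and $(\eta_0,\bv_0)\in H^s$ with $\curl\bv_0=0$. There is $T>0$, depending only on the norm of the data, such that \eqref{KdV} has a solution with these data on $[0,T\epsilon^{-1/2}]$. It is unique in a space embedded in $C([0,T\epsilon^{-1/2}];H^s)$, and on shorter intervals it depends smoothly on the data.
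\end{theoremA}

Our results are as follows.

\begin{theorem}\label{main}
Let $s>3/2$ and $R>0$. There exist $T,C>0$, depending only on $s$ and $R$, with the following property. For every $0<\epsilon\le1$ and all data with $\|(\eta_0,\bv_0)\|_{H^s}\le R$ and $\curl\bv_0=0$, the solution of \eqref{KdV} extends to $[0,T\epsilon^{-2}]$, and
$$\sup_{0\le t\le T\epsilon^{-2}}\|(\eta,\bv)(t)\|_{H^s}\le C\|(\eta_0,\bv_0)\|_{H^s}.$$
\end{theorem}

\begin{theorem}\label{sharp}
Let $s>3/2$ and $\delta,M>0$. There exist $T_1,\epsilon_1>0$ such that for every $0<\epsilon\le\epsilon_1$ the system \eqref{KdV} has a solution in $C([0,T_1\epsilon^{-2}];H^\infty)$ with
$$\|(\eta,\bv)(0)\|_{H^s}\le\delta,\qquad\|(\eta,\bv)(T_1\epsilon^{-2})\|_{H^s}\ge M.$$
\end{theorem}

\begin{remark}
Solutions with values in $H^\infty$ lie in the uniqueness class of \cite{LPS}, by Duhamel's formula. Thus Theorem \ref{main} becomes false, for every $R$, if $T\epsilon^{-2}$ is replaced by times $T_\epsilon$ with $\limsup_{\epsilon\to0}\epsilon^2T_\epsilon=\infty$.
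\end{remark}

\begin{remark}
The solution in Theorem \ref{main} is obtained by iterating Theorem A. For each $\epsilon$, uniqueness and smooth dependence therefore hold on the whole interval.
\end{remark}

Theorem \ref{main} will follow from an a priori estimate.

\begin{proposition}\label{apriori}
Let $s>3/2$. There exist $\delta_0,h_0>0$ such that, if $h\le h_0$, $T\le T_*$ and $u\in C([0,T];H^s)$ solves \eqref{eq} with $\|u(0)\|_{H^s_h}\le\delta_0$, then $\sup_{[0,T]}\|u(t)\|_{H^s_h}\lesssim\|u(0)\|_{H^s_h}$.
\end{proposition}

The long waves do not resonate with each other. We treat them in a Bourgain space, as is done for the KP-II equation \cite{Bo}. The short waves are never compared with free waves on the whole interval. We only record that their energy travels with a velocity in $\Gamma_\kappa$. This information survives the skew-adjoint term in \eqref{AB}, and it implies bilinear $L^2$ estimates. What is left is the term $B_U\bar w$ near $|\xi|=1$, which is the object of Section \ref{sec:tri}.

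\subsection{Linear estimates}

\subsubsection{Flux norms}
The weights below are in the spirit of Doi \cite{Doi} and Alinhac \cite{Al}. For other physical space derivations of bilinear estimates, see \cite{KRT} and, in a quasilinear setting, \cite{IT}.

Let $\Gamma=\overline B(\bc,g)$. Denote by $\mathcal M_\Gamma$ the set of Lipschitz functions $\Phi:\R\times\R^2\to[0,1]$ such that
$$\dot\Phi:=-(\partial_t+\bc\cdot\nabla)\Phi\ge g|\nabla\Phi|,$$
and define
$$\|w\|_\Gamma^2=\sup_{\Phi\in\mathcal M_\Gamma}\iint\dot\Phi\,|w|^2.$$
This norm is monotone in $|w|$ and translation invariant. Taking $\Phi=\Phi(t)$ shows that it dominates the norm of $L^\infty L^2$.

Fix an even function $k\sim\langle x\rangle^{-6}$ on $\R^2$ with $\int k=1$, $|\nabla k|\lesssim k$ and spectrum in the unit disc. A multiple of $\langle\cdot\rangle^{-6}*|\varphi|^2$, with $\varphi$ radial, Schwartz and of small spectrum, will do. Put $k_r=r^{-2}k(\cdot/r)$. A {\it $\Gamma$-curve} is a Lipschitz map $\gamma:\R\to\R^2$ with $\gamma'\in\Gamma$.

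\begin{lemma}\label{cross}
(i) Let $F\ge0$ be bounded and Borel, with $\int F(t,\gamma(t))\,dt\le m$ for all $\Gamma$-curves. Then $\iint F|w|^2\le m\|w\|_\Gamma^2$.

(ii) If $\dist(\Gamma_1,\Gamma_2)\ge\ell>0$, then for all $r>0$
\begin{equation}\label{cross1}
\iint(k_r*|w_1|^2)|w_2|^2\lesssim(\ell r)^{-1}\|w_1\|^2_{\Gamma_1}\|w_2\|^2_{\Gamma_2}.
\end{equation}
If moreover $w_1$ has spectrum in a disc of radius $O(N)$, then
\begin{equation}\label{cross2}
\|w_1w_2\|\lesssim(N/\ell)^{1/2}\|w_1\|_{\Gamma_1}\|w_2\|_{\Gamma_2}.
\end{equation}
\end{lemma}

\begin{proof}
(i) The hypothesis is stable under mollification and truncation, so by Fatou's lemma we may assume $F\in C_0^\infty$. Let $m\Phi(t,x)$ be the supremum of $\int_t^\infty F(t',\gamma(t'))\,dt'$ over $\Gamma$-curves with $\gamma(t)=x$. Then $\Phi$ is Lipschitz with values in $[0,1]$. Curves that start with a constant velocity $\tilde\bc\in\Gamma$ give $-(\partial_t+\tilde\bc\cdot\nabla)\Phi\ge F/m$. Hence $\dot\Phi\ge g|\nabla\Phi|+F/m$.

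(ii) If $\gamma_j$ is a $\Gamma_j$-curve, a fixed component of $\gamma_1'-\gamma_2'$ is at least $\ell$. Thus $\int k_r(\gamma_1-\gamma_2)\,dt\lesssim(\ell r)^{-1}$. Apply (i) to $w_1$ with $F=k_r(x-\gamma_2(t))$, and then to $w_2$ with $F=k_r*|w_1|^2$. This gives \eqref{cross1}. For \eqref{cross2}, use $|w_1|^2\lesssim k_{1/N}*|w_1|^2$.
\end{proof}

\begin{lemma}\label{energy}
Let $(E,\Gamma,d)$ be either $(\supp\chi_\kappa,\Gamma_\kappa,\beta_\kappa)$, with $\kappa$ a cap or $\circ$, or $(\{N/2\le|\xi|\le2N\},\Gamma_\circ,N)$ with $N\le N_1$. Let $g$ be the radius of $\Gamma$. Let $w\in H^1(J;L^2)$, $J=[t_0,t_1]$, have spectrum in $E$ and solve $\cL w=\cA w+F$. Assume that $\cA(t)$ is skew-adjoint, with kernel bounded by $\alpha gK^3\langle K(x-y)\rangle^{-20}$, where $K\ge d$ and $\alpha$ is a small enough absolute constant. Then
\begin{equation}\label{en1}
\|1_Jw\|_\Gamma^2\lesssim\|w(t_0)\|_{L^2}^2+\sup_\Phi\Big|\int_J(F,\Phi w)\,dt\Big|,
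\end{equation}
where $\Phi$ ranges over the elements of $\mathcal M_\Gamma$ with spectrum in $|\xi|\le\beta_1d$. In particular, taking $\cA=0$,
\begin{equation}\label{en2}
\|1_Jw\|_\Gamma^2\lesssim\|w(t_0)\|_{L^2}^2+\int_J\!\int|\cL w||w|.
\end{equation}
\end{lemma}

\begin{proof}
Given $\Phi_0\in\mathcal M_\Gamma$, let $\Phi=k_r*\Phi_0$ with $r=\rho/d$, where $\rho$ is a large constant. Put $p=\dot\Phi^{1/2}$. Then $\Phi\in\mathcal M_\Gamma$ and
$$|\nabla\Phi|\le p^2/g,\quad|\nabla^2\Phi|\lesssim p^2/(gr),\quad|\nabla p|\lesssim p/r,\quad p(x)\lesssim\langle(x-y)/r\rangle^3p(y).$$
Since $|w|^2\le C_\rho\,k_r*|w|^2$, we have $\int\dot\Phi_0|w|^2\le C_\rho\|pw\|_{L^2}^2$.

Choose a cutoff $\tilde\chi$ equal to $1$ near $E$ and smooth at scale $d$, such that $n=\tilde\chi(\nabla\Lambda-\bc)$ satisfies $|n|\le(1-\alpha_1)g$ with an absolute $\alpha_1>0$. The definition of the discs allows this. Let $m=\tilde\chi(\Lambda-\bc\cdot\xi-m_0)$, where the constant $m_0$ is chosen so that $m$ vanishes at some point of $E$. The symbols $m$ and $n$ are smooth at scale $d$, of sizes $O(gd)$ and $O(g)$. We have
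$$\frac d{dt}\int\Phi|w|^2=-\|pw\|_{L^2}^2+(i[m(D),\Phi]w,w)+([\Phi,\cA]w,w)+2\operatorname{Re}(F,\Phi w).$$
By Taylor's formula for $\Phi$ and Schur's test, the second term equals $(\nabla\Phi\cdot n(D)w,w)+O(\rho^{-1})\|pw\|^2_{L^2}$, and the third is $O(\alpha)\|pw\|_{L^2}^2$. Commuting $p$ with $n(D)$ in the same way,
$$|(\nabla\Phi\cdot n(D)w,w)|\le g^{-1}\|p\,n(D)w\|_{L^2}\|pw\|_{L^2}\le(1-\alpha_1+C\rho^{-1})\|pw\|_{L^2}^2.$$
Fix $\rho$ large and $\alpha$ small, and integrate over $J$.
\end{proof}

We also need the modulation of the test function in \eqref{en1}.

\begin{lemma}\label{Phi}
Let $w$ have spectrum in $\supp\chi_\kappa$, and let $\Phi\in\mathcal M_{\Gamma_\kappa}$ and $L\le K_\kappa^3$. For an absolute constant $C$,
$$\|M_{\ge CL}(\Phi w)\|\lesssim\|M_{\ge L}w\|+(\sigma_\kappa L)^{-1/2}\|w\|_{\Gamma_\kappa}.$$
\end{lemma}

\begin{proof}
Let $\Phi_L$ be the smooth Fourier truncation of $\Phi$ to $|\tau|\le L$, $|\xi|\le L/K_\kappa^2$. Write
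$$\Phi w=\Phi_LM_{<L}w+\Phi_LM_{\ge L}w+(\Phi-\Phi_L)w.$$
The first term has modulation $O(L)$, and $\Phi_L$ is bounded. Moreover $|\partial_t\Phi|+K_\kappa^2|\nabla\Phi|\lesssim\dot\Phi/\sigma_\kappa$. Hence $|\Phi-\Phi_L|^2\lesssim|\Phi-\Phi_L|$ is bounded by $C(\sigma_\kappa L)^{-1}$ times an average of translates of $\dot\Phi$.
\end{proof}

\subsubsection{Long waves}

\begin{lemma}\label{long}
Let $N\le N_1$, and let $f=e^{-it\Lambda}f_0$ have spectrum in $N/2\le|\xi|\le2N$, with $\|f_0\|_{L^2}\le1$. Then $\|f\|_{\Gamma_\circ}\lesssim1$, and
\begin{align}
\|f\|_{L^3L^\infty}&\lesssim N^{1/2},\label{str}\\
\|fw\|&\lesssim\big(N/(K_\kappa\beta_\kappa)\big)^{1/2}\|w\|_{\Gamma_\kappa}\quad\text{for every cap $\kappa$ and every $w$}.\label{b1}
\end{align}
If $N\le N_0$ and $w$ is a free wave with spectrum in $2^{-8}N_1\le|\xi|\le2N_1$, then
\begin{equation}\label{b2}
\|fw\|\lesssim N^{1/2}\|w(0)\|_{L^2}.
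\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{en2}. By the usual representation of the Bessel function $J_0$, the kernel of $e^{-it\Lambda}$ at frequency $N$ is
$$G(t,x)=\sum_\pm\int e^{i(\pm r|x|-t\Lambda(r))}H_\pm(r|x|)\varphi(r/N)\,r\,dr,$$
where $\varphi\in C_0^\infty(\frac14,4)$ and $|H_\pm^{(j)}(y)|\lesssim\langle y\rangle^{-1/2-j}$. For $|x|\le|t|/2$ the phases are not stationary and $|G|\lesssim N^2\langle Nt\rangle^{-2}$. For $|x|\ge|t|/2$, van der Corput's lemma gives $|G|\lesssim N^2|Nt|^{-1/2}\langle N^3t\rangle^{-1/2}$. In both cases $|G|\lesssim N|t|^{-2/3}$, and \eqref{str} follows by $TT^*$.

For $|x|\ge|t|$, the derivative of each phase has modulus $\gtrsim|x|-|t|+N^2|t|$. Two integrations by parts give $|G|\lesssim N^2\langle N(|x|-|t|)\rangle^{-2}$. By \eqref{sep}, a $\Gamma_\kappa$-curve satisfies $|\gamma(t)-\gamma(t')|-|t-t'|\gtrsim K_\kappa\beta_\kappa|t-t'|$. Then $TT^*$ and Schur's test yield $\int|f(t,\gamma(t))|^2dt\lesssim N/(K_\kappa\beta_\kappa)$. Lemma \ref{cross}(i) gives \eqref{b1}.

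Finally, let $|\xi_0|\le2N$ and let $\xi-\xi_0$ be within $4N$ of the spectrum of $w$. The derivative of $\Lambda(\xi_0)+\Lambda(\xi-\xi_0)$ with respect to $|\xi_0|$ is then $\gtrsim1$. Hence $\int_{|\xi_0|\le 2N}\delta(\tau+\Lambda(\xi_0)+\Lambda(\xi-\xi_0))\,d\xi_0\lesssim N$, and \eqref{b2} follows from the Cauchy-Schwarz inequality.
\end{proof}

Set
$$\nu=\min(s-\tfrac32,\tfrac1{40}),\qquad b=\tfrac12+\tfrac\nu{20},\qquad\text{so that}\quad T_*^{2b-1}=h^{-\nu/2}.$$
Let $X$ be the space of $f\in C(\R;L^2)$ that are free waves for $t\le0$ and for $t\ge T_*$, and whose profile $f^\flat(y)=e^{iyT_*\Lambda}f(yT_*)$ belongs to $H^b((0,1);L^2)$. We give it the norm of the profile. Let $I\subset[0,T_*]$ be an interval. We use three standard facts.

First, fix a Schwartz function $\psi$ with $\psi\ge1$ on $[0,1]$ and $\supp\hat\psi\subset[-1,1]$. Fourier inversion for an extension of $f^\flat/\psi$ gives, on $[0,T_*]$,
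\begin{equation}\label{X1}
f=\int\psi(t/T_*)e^{i\lambda t}e^{-it\Lambda}f_\lambda\,d\lambda,\qquad\int\|f_\lambda\|_{L^2}\,d\lambda\lesssim\|f\|_X,
\end{equation}
with no enlargement of the spectrum. Therefore Lemma \ref{long} holds with the free waves replaced by elements $f$ of $X$, or by $M_{<L}f$ or $M_{<L}(1_If)$, and with $\|f\|_X$ in place of the norm of the data.

Second, the product of a function in $H^b$ with the indicator of an interval belongs to $B^{1/2}_{2,\infty}$. Hence
\begin{equation}\label{X2}
\|M_{\ge L}(1_If)\|\lesssim L^{-1/2}\|f\|_X.
\end{equation}

Third, if $\cL f=1_IF$, then
\begin{equation}\label{X3}
\|f\|_X\lesssim\|f(0)\|_{L^2}+h^{-\nu/2}\Big(\|1_IF\|+\sup_{\|z\|_X\le1}\Big|\int_I(F,z)\,dt\Big|\Big).
\end{equation}
Indeed, $G=\partial_yf^\flat$ satisfies $\|G\|_{H^{b-1}}\le T_*^{b-1}\|G\|_{L^2}+T_*^{2b-1}\|G\|_{H^{-b}}$ and $\|G\|_{L^2}=T_*^{1/2}\|1_IF\|$.

\subsection{A trilinear estimate near the unit circle}\label{sec:tri}

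Put
$$\mu_N=\begin{cases}(N/h^3)^{1/2}&\text{if }N<100h^3,\\ (N/h)^{1/8}+(N/h)^{1/2}&\text{if }N\ge100h^3.\end{cases}$$

\begin{proposition}\label{tri}
Let $h$ be small, $N\le N_0$, and let $f\in X$ have spectrum in $N/2\le|\xi|\le2N$. For $j=1,2$, let $w_j$ vanish for $t\notin[0,T_*]$ and have spectrum in a cap $\kappa_j\subset\{||\xi|-1|\le\frac1{20}\}$. Assume that
\begin{equation}\label{hyp}
\|w_j\|_{\Gamma_{\kappa_j}}\le1,\qquad\|M_{\ge L}w_j\|\le h^{3/2}L^{-1}\quad\text{for }h^4\le L\le h^3.
\end{equation}
Then
$$\Big|\iint fw_1w_2\Big|+\Big|\iint\bar fw_1w_2\Big|\lesssim h^{-1}\mu_N\|f\|_X.$$
\end{proposition}

The integrals vanish unless $\kappa_2$ is within $2N$ of $-\kappa_1$, so we assume this. The discs $\Gamma_\circ,\Gamma_{\kappa_1},\Gamma_{\kappa_2}$ are then at mutual distances $\gtrsim1$. For a function $F(t,x)$ define
$$\Tr(F)=\sup\{\|F\|_{L^2(\R_t\times\ell)}:\ \ell\subset\R^2\text{ a line}\}.$$
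We write $\angle(\xi_0,\xi_1)\in[0,\pi/2]$ for the angle between the lines $\R\xi_0$ and $\R\xi_1$. A {\it box} is a polar rectangle in $|\xi|\sim N$ of radial size $L$ and tangential size $(NL)^{1/2}$.

We begin with functions of bounded modulation. Part (iv) below is a nonlinear Loomis-Whitney inequality \cite{BCW}, \cite{BHT}. We prove it by the Cauchy-Schwarz argument of \cite{KoS}, \cite{KiS}.

\begin{lemma}\label{local}
Let $L\le N\le N_0$ and $\lambda\in\R$. Let the space-time Fourier support $E_0$ of $F$ lie in $\{N/4\le|\xi|\le4N,\ |\tau\pm\Lambda(\xi)-\lambda|\lesssim L\}$, for one choice of sign. Let $G_j$, $j=1,2$, have spectrum in the doubled cap $2\kappa_j$ and modulation $O(L)$.

(i) $\|FG_j\|\lesssim LN^{1/2}\|F\|\|G_j\|$.

(ii) $\Tr(F)\lesssim(NL)^{1/4}\|F\|$. If $F=\sum F_n$, where the $F_n$ satisfy the same hypothesis and have spectra in the $L$-neighborhoods of the boxes of a tiling, then $\Tr(F)^2\lesssim\sum\Tr(F_n)^2$.

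Assume further that $\angle(\xi_0,\xi_1)\le100\theta$ for all $\xi_0,\xi_1$ in the spectra of $F,G_1$.

(iii) If $N\theta\le L^{1/2}$, then $|\iint FG_1G_2|\lesssim L\Tr(F)\|G_1\|\|G_2\|$.

(iv) If also $\angle(\xi_0,\xi_1)\ge\theta$ on these spectra, then $|\iint FG_1G_2|\lesssim\theta^{-1/2}L^{3/2}\|F\|\|G_1\|\|G_2\|$.
\end{lemma}

\begin{proof}
Let $E_j$ be the space-time Fourier support of $G_j$.

(i) The two group velocities differ by $\gtrsim1$ in the direction of $\xi_{\kappa_j}$. So $E_0$ meets any translate of $-E_j$ in a set of measure $O(L^2N)$.

(ii) Rotate so that $\ell=\{x''=\text{const}\}$. On $E_0$, the pair $(\tau,\xi')$ determines $|\xi|$ up to $O(L)$, hence $|\xi''|$ up to $O((NL)^{1/2})$. The corresponding fiber has length $O((NL)^{1/2})$ and meets $O(1)$ of the enlarged boxes. Both claims follow from Plancherel's theorem in $(t,x')$.

For (iii) and (iv), note that if $\xi_0+\xi_1+\xi_2=0$, the angle between $\xi_1$ and $-\xi_2$ is at most $500N\theta$. Cut $G_1$ into sectors of aperture $N\theta$, and $G_2$ into the corresponding sectors, which have bounded overlap. By the Cauchy-Schwarz inequality it suffices to treat one pair. After a rotation, the $\xi'$ axis meets the spectrum of $G_1$, and $|\xi''|\le10^3N\theta$ on the spectra of $G_1$ and $G_2$. On these two strips $\partial_{\xi'}\Lambda$ has opposite signs and modulus in $[\frac32,\frac52]$, while $|\partial_{\xi''}\Lambda|\le10^{-5}\theta$.

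(iii) On the strips, $\Lambda(\xi)=\Lambda(|\xi'|)+O(L)$. So for each $x''$ the Fourier supports of $G_1,G_2$ in $(t,x')$ lie within $O(L)$ of two transversal curves. Thus
$$\|G_1G_2\|_{L^2_{t,x'}}\lesssim L\|G_1\|_{L^2_{t,x'}}\|G_2\|_{L^2_{t,x'}}.$$
Multiply by $\|F\|_{L^2_{t,x'}}\le\Tr(F)$ and integrate in $x''$.

(iv) We may assume that the spectrum of $F$ lies in one quadrant. On its convex hull $\partial_{\xi''}\Lambda$ has a fixed sign and modulus at least $\theta/2$. For $z\in\R^3$,
$$|\hat G_1*\hat G_2(-z)|^2\le\int|\hat G_1(z_1)|^2\,1_{E_2}(-z-z_1)\,dz_1\int|\hat G_2(z_2)|^2\,1_{E_1}(-z-z_2)\,dz_2.$$
Integrating over $z\in E_0$, we see that it suffices to show
$$|E_0\cap(-z_1-E_2)\cap(-z_2-E_1)|\lesssim L^3/\theta.$$
The difference $(\tau,\xi)$ of two points of this set satisfies $\tau+\bc_j\cdot\xi=O(L)$ for $j=0,1,2$. Here $\bc_1,\bc_2$ are averages of $\nabla\Lambda$ over segments in the two strips, and $\bc_0$ is an average of $\pm\nabla\Lambda$ over a segment in the convex hull above. The relations with $j=1,2$ give $|\tau|+|\xi'|\le CL+10^{-3}\theta|\xi''|$. The one with $j=0$ then gives $|\xi''|\lesssim L/\theta$. Hence $|\tau|+|\xi'|\lesssim L$.
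\end{proof}

Tile $\R^3$ by cubes $q$ of side $1/L$. By Poisson summation there are rescaled translates $\phi_q\ge0$ of a Schwartz function, with Fourier support in the ball of radius $L$, such that $\sum_q\phi_q^3=1$. The next lemma is where the transverse dispersion of the long wave enters.

\begin{lemma}\label{trace}
Let $L\sim h^{11/3}$, $h^3\le N\le N_0$, and let $f=\psi(t/T_*)e^{i\lambda t}e^{-it\Lambda}f_0$ have spectrum in $N/2\le|\xi|\le2N$. Then
$$\Big(\sum_q\Tr(\phi_qf)^2\Big)^{1/2}\lesssim h^{-1}\big((N/h)^{1/8}+(N/h)^{1/4}\big)\|f_0\|_{L^2}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{local}(ii) we may assume that the spectrum lies in one box, centered at $(r_0,0)$. Let $\Sigma$ range over a tiling of $\R^2$ by squares of side $1/L$. The decay of $\phi_q$ gives
\begin{equation}\label{tr1}
\sum_q\Tr(\phi_qf)^2\lesssim L^{-1}\int\sum_\Sigma\|f(t)\|^2_{L^\infty(\Sigma)}\,dt.
\end{equation}
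Let $m$ be a bump function equal to $1$ on the box and adapted to $|\xi'-r_0|\lesssim L$, $|\xi''|\lesssim(NL)^{1/2}$. Let $\bc=\nabla\Lambda(r_0,0)$. On $\supp m$,
$$\partial^2_{\xi''}\Lambda\sim N^{-1},\qquad|\nabla\Lambda-\bc|\lesssim(L/N)^{1/2},\qquad|\partial^\alpha\Lambda|\lesssim N^{1-|\alpha|}.$$
Put $T'=\min(T_*,N^{1/2}L^{-3/2})$. For $|t|\le T'$, the function $(L\partial_\xi)^\alpha(e^{-it(\Lambda-\bc\cdot\xi)}m)$ is therefore the same exponential times an amplitude that is bounded and of bounded variation in $\xi''$. Integration by parts, followed by van der Corput's lemma in $\xi''$, gives
$$\Big|\int e^{i(x\cdot\xi-t\Lambda)}m\,d\xi\Big|\lesssim L\,(N/|t|)^{1/2}\langle L(x-t\bc)\rangle^{-3},\qquad|t|\le T'.$$
By $TT^*$ and Schur's test in $(t,\Sigma)$, on any interval $J$ of length $T'$,
$$\int_J\sum_\Sigma\|e^{-it\Lambda}f_0\|^2_{L^\infty(\Sigma)}\,dt\lesssim L(NT')^{1/2}\|f_0\|_{L^2}^2.$$
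So \eqref{tr1} is $\lesssim(T_*/T')(NT')^{1/2}\|f_0\|^2_{L^2}$. It remains to note that $NT_*=h^{-4}(N/h)$ and $T'\sim T_*\min(1,(N/h)^{1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tri}]
By \eqref{X1} we may take $f$ of the form in Lemma \ref{trace}, or the conjugate of such a function, with $\|f_0\|_{L^2}=1$. Then $\|f\|\lesssim T_*^{1/2}$ and $\|f\|_{\Gamma_\circ}\lesssim1$. If $N<100h^3$, the bound $\|fw_1\|\|w_2\|\lesssim(NT_*)^{1/2}$ suffices. Assume now $N\ge100h^3$.

\smallskip\noindent{\it Localization to cubes.} For a cube $q$ of side $1/L$ and center $z_q$, set $\|F\|_q=\|\langle L((t,x)-z_q)\rangle^{-10}F\|$. Then $\sum_q\|F\|_q^2\sim\|F\|^2$. Applying \eqref{cross1} with $r=1/L$ to time translates, we get, for any two distinct functions $F,G$ among $f,w_1,w_2$,
\begin{equation}\label{cubes}
\sum_q\|F\|_q^2\|G\|_q^2\lesssim L^{-2}.
\end{equation}
If symbols $m_j(\tau,\xi)$ satisfy $\sum_j|\partial^\alpha m_j|^2\lesssim L^{-2|\alpha|}$, then Plancherel's theorem, Leibniz' rule and duality give
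\begin{equation}\label{orth}
\sum_j\|m_j(D_{t,x})F\|_q^2\lesssim\|F\|_q^2.
\end{equation}
In particular $\|M_{<L}w_j\|_q+\|M_{<2L}w_j\|_q\lesssim\|w_j\|_q$.

\smallskip\noindent{\it Modulations above $h^3$.} Take $L=h^3$, so that $\|M_{\ge L}w_j\|\le h^{-3/2}$. By \eqref{cross2}, $|\iint fw_1M_{\ge L}w_2|\lesssim N^{1/2}h^{-3/2}$. Inserting $\sum\phi_q^3=1$ and using Lemma \ref{local}(i) and \eqref{cubes},
$$\Big|\iint f\,M_{\ge L}w_1\,M_{<L}w_2\Big|\lesssim LN^{1/2}\sum_q\|f\|_q\|w_2\|_q\|M_{\ge L}w_1\|_q\lesssim N^{1/2}h^{-3/2}.$$
Since $N^{1/2}h^{-3/2}\le h^{-1}\mu_N$, it remains to estimate $\iint f\,M_{<h^3}w_1\,M_{<h^3}w_2$.

\smallskip\noindent{\it Angular decomposition.} Let $\Theta=\min(1,h^{11/6}/N)$, so that $N\Theta\ge100h^3$. An angular Whitney decomposition, of the kind used in \cite{BHHT}, gives
$$1=\sum_{\theta=\Theta,2\Theta,4\Theta,\dots}\ \sum_ja_{\theta,j}(\xi_0)\,b_{\theta,j}(\xi_1).$$
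The symbols are even, homogeneous of degree $0$ and smooth at the angular scale $\Theta$. For each $\theta$ they are supported in boundedly overlapping sectors of aperture $O(\theta)$. On the support of each product, $\angle(\xi_0,\xi_1)\le50\theta$, and $\angle(\xi_0,\xi_1)\ge2\theta$ if $\theta>\Theta$. Let $\tilde b_{\theta,j}$ be similar symbols equal to $1$ within an angle $\theta$ of $\supp b_{\theta,j}$. Then $\iint fg_1g_2=\sum_\theta\mathcal T_\theta(g_1,g_2)$ for $g_j$ with spectrum in $\kappa_j$, where
$$\mathcal T_\theta(g_1,g_2)=\sum_j\iint a_{\theta,j}(D)f\cdot b_{\theta,j}(D)g_1\cdot\tilde b_{\theta,j}(D)g_2.$$

Choose $L_\theta\in2^{-\mathbb N}h^3$ with $L_\Theta\in[h^{11/3},2h^{11/3}]$ and $L_\theta\in[h^4,2h^4]$ for $\theta>\Theta$. Let $L_\theta\le L\le h^3$, and let $g_1,g_2$ have modulation $O(L)$. Multiplication by $\phi_q$ changes the angles by less than $\Theta/2$. So Lemma \ref{local}(ii)--(iv) and \eqref{orth} give
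\begin{equation}\label{Ttheta}
|\mathcal T_\theta(g_1,g_2)|\lesssim\gamma_\theta(L)L^{3/2}\sum_q\|f\|_q\|g_1\|_q\|g_2\|_q,
\end{equation}
with $\gamma_\Theta(L)=(N/L)^{1/4}$ and $\gamma_\theta(L)=\theta^{-1/2}$ for $\theta>\Theta$.

Write $\mathcal T_\theta[L]=\mathcal T_\theta(M_{<L}w_1,M_{<L}w_2)$. The difference $\mathcal T_\theta[2L]-\mathcal T_\theta[L]$ is a sum of two terms, each with a factor $(M_{<2L}-M_{<L})w_j$. We bound that factor by \eqref{hyp} and pair the other two by \eqref{cubes}. This gives
\begin{equation}\label{tele}
|\mathcal T_\theta[2L]-\mathcal T_\theta[L]|\lesssim\gamma_\theta(L)h^{3/2}L^{-1/2},\qquad L_\theta\le L\le h^3/2.
\end{equation}

\smallskip\noindent{\it The angles $\theta>\Theta$.} These occur only if $\Theta=h^{11/6}/N$. The sum of \eqref{tele} over $L$ is $O(\theta^{-1/2}h^{-1/2})$. Pairing $w_1$ with $w_2$ in \eqref{Ttheta} gives $|\mathcal T_\theta[L_\theta]|\lesssim\theta^{-1/2}(L_\theta T_*)^{1/2}$, which is of the same size. The sum over $\theta$ is
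$$\lesssim\Theta^{-1/2}h^{-1/2}=N^{1/2}h^{-17/12}\le h^{-1}\mu_N.$$

\smallskip\noindent{\it The angle $\Theta$.} The sum of \eqref{tele} over $L$ is $\lesssim N^{1/4}h^{3/2}L_\Theta^{-3/4}\lesssim h^{-1}(N/h)^{1/4}$. For the last term we use Lemma \ref{local}(iii), \eqref{orth} and \eqref{cubes}:
\begin{align*}
|\mathcal T_\Theta[L_\Theta]|&\lesssim L_\Theta\sum_q\sup_j\Tr\big(\phi_qa_{\Theta,j}(D)f\big)\|w_1\|_q\|w_2\|_q\\
&\lesssim\Big(\sum_{j,q}\Tr\big(\phi_qa_{\Theta,j}(D)f\big)^2\Big)^{1/2}.
\end{align*}
By Lemma \ref{trace}, applied for each $j$, this is $O(h^{-1}\mu_N)$.
\end{proof}

\subsection{The nonlinear Cauchy problem}

Let $u$ be as in Proposition \ref{apriori}. Put $I=[0,T]$ and $\delta=\|u(0)\|_{H^s_h}$. Extend $u$ by free waves outside $I$, so that $\cL u=1_IQ(u,u)$. Write
$$U=P_{\le N_0}u,\qquad u^\sharp=u-U.$$
Let $\mathcal K$ consist of the index $\circ$ and the caps with $\beta_\kappa\ge h^{3/2}$. Fix $K^*\ge1$, on which no constant will depend, and put $\omega(r)=h^{-1}\langle r/h\rangle^s\langle r/K^*\rangle^{-1}$. Define
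$$y_K=\max_{\kappa\in\mathcal K,\ K_\kappa=K}\sigma_\kappa^{3/2}\|u_\kappa\|_{\Gamma_\kappa},\qquad S^2=\sum_{N\le N_1}\omega(N)^2\|u_N\|_X^2+\sum_{K\ge1}\omega(K)^2y_K^2.$$
We have $Q(u,u)\in C(I;H^{s-1})$, and $\omega$ grows like $r^{s-1}$. Hence \eqref{en2} and the definition of $X$ show that $S$ is a finite and continuous function of $T$, with $S\lesssim\delta$ at $T=0$. Moreover
\begin{equation}\label{dec}
u^\sharp=\sum_{N_0<N\le N_1}u_N+m(D)u_\circ+\sum_{\text{caps},\ \beta_\kappa\ge\beta_1}u_\kappa
\end{equation}
for a fixed $m\in C_0^\infty$, so that $\|\omega(|D|)u\|_{L^\infty L^2}\lesssim S$. Our aim is to prove that, for $h$ small,
\begin{equation}\label{boot}
S\le1\quad\Longrightarrow\quad S^2\lesssim\delta^2+S^3.
\end{equation}
We assume $S\le1$ from now on.

We use a frequency envelope, as in \cite{Tao}. Set $d_N=S/\omega(N)$ for $N<1$, and
$$d_K=\frac1{\omega(K)}\Big(SK^{-1/4}+\sum_{K'\ge1}\min\big(\tfrac K{K'},\tfrac{K'}K\big)^{1/4}\omega(K')y_{K'}\Big),\qquad K\ge1.$$
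Then $d_{2K}\sim d_K$, $\sum_{K\ge1}\omega(K)^2d_K^2\lesssim S^2$, and $d_{K'}\lesssim(K/K')^{1/4}d_K$ for $K'\ge K\ge1$. The part of $u$ at frequencies $\gtrsim K$ is $O(d_K)$ in $L^\infty L^2$. Also $d_N\sim Sh\langle N/h\rangle^{-s}$ for $N\le1$, and $d_K\lesssim Sh^{1+s}K^{1-s}$ for $K\ge1$. Since $s>3/2$,
\begin{equation}\label{sums}
\sum_{N\le1}N^\gamma d_N\lesssim Sh^{1+\gamma}\quad(\gamma=\tfrac12,1,\tfrac32),\qquad T_*^{1/2}\sum_{K\ge1}K^{1/2}d_K\lesssim Sh^\nu.
\end{equation}

\subsubsection{Modulation estimates}
We have
\begin{equation}\label{Qdec}
Q(u,u)=\sum_{N\le N_0}Q\Big(u_N,\,u_N+2\sum_{N'>N}u_{N'}\Big)+Q(u^\sharp,u^\sharp).
\end{equation}
By \eqref{str} and \eqref{sums},
\begin{equation}\label{U}
\sum_{N\le N_0}\|1_Iu_N\|_{L^2L^\infty}\le T_*^{1/6}\sum_{N\le N_0}\|u_N\|_{L^3L^\infty}\lesssim Sh^{2/3}.
\end{equation}
We use this for the sum in \eqref{Qdec}, and Bernstein's inequality and \eqref{sums} for the last term. For all dyadic $K$ we obtain
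$$\|\cL u_K\|\lesssim S\big(h^{2/3}Kd_K+h^\nu K^2d_{\max(K,1)}\big).$$
For $N\le1$ this implies
\begin{equation}\label{Llow}
\|\cL u_N\|\lesssim\min(S^2h^{5/3}N,\ Sh^\nu d_N),\qquad T_*^{1/2}\sum_{N\le1}N\|\cL u_N\|\lesssim S.
\end{equation}
Together with \eqref{M}, it also implies
\begin{equation}\label{Lhigh}
\|M_{\ge L}(1_Iu_K)\|\lesssim K^2L^{-1}d_K,\qquad K\ge N_0,\quad L\lesssim K^3.
\end{equation}
Below, $c_0$ is a small absolute constant, chosen so that \eqref{split} applies with $L=c_0K^3$ whenever the resonance function is shown to be $\gtrsim K^3$.

\begin{lemma}\label{HHH}
Let $\kappa\in\mathcal K$ and $K=K_\kappa$. If $z$ vanishes for $t\notin I$ and has spectrum in $\supp\chi_\kappa$, then
$$\Big|\int(Q(u^\sharp,u^\sharp),z)\,dt\Big|\lesssim Sd_K\big(\|z\|_{\Gamma_\kappa}+\|M_{\ge c_0K^3}z\|\big).$$
\end{lemma}

\begin{proof}
Decompose both copies of $1_Iu^\sharp$ by \eqref{dec}. There are $O(1)$ pieces in each dyadic annulus. Each is controlled by the envelope in the norm attached to $\Gamma_\circ$ or to its cap. Consider a triple formed by two pieces and $z$.

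Suppose that the three spectra lie in $|\xi|\le r_*+\beta_0$. All frequencies are at least $N_0$, so by Lemma \ref{res} the resonance function is $\gtrsim1$. Then \eqref{split}, \eqref{Lhigh} and Bernstein's inequality give the bound $T_*^{1/2}d_1^2(\|z\|_{L^\infty L^2}+\|M_{\ge c_0}z\|)$. This suffices by \eqref{sums}.

Otherwise, the cap $\kappa_1$ of the triple that is farthest from the origin has $\beta_{\kappa_1}\ge\beta_0/2$. Let $K_+$ and $K_-$ be the largest and smallest frequency scales in the triple. We claim that another member has frequency $O(K_-)$ and a disc of velocities at distance $\gtrsim K_+^2$ from $\Gamma_{\kappa_1}$. By \eqref{sep}, any member with disc $\Gamma_\circ$ will do. If all three are caps, with centers $\xi_j$, the lowest one will do when its center has modulus at most $|\xi_1|/2$. In the remaining case $K_-\sim K_+$, and the relation $\xi_1\pm\xi_2\pm\xi_3=O(c_1|\xi_1|)$ forces $|\xi_j-\xi_1|\ge|\xi_1|/4$ for some $j$. This proves the claim.

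Estimate the product of these two members by \eqref{cross2}, which gives a factor $K_-^{1/2}K_+^{-1}$, and the third in $L^2(I\times\R^2)$. The total is bounded by
$$KT_*^{1/2}\Big(\sum_{1\le K_-\lesssim K}K_-^{1/2}K^{-1}d_{K_-}d_K+\sum_{K_+\ge K}K^{1/2}K_+^{-1}d_{K_+}^2\Big)\|z\|_{\Gamma_\kappa}\lesssim Sd_K\|z\|_{\Gamma_\kappa}.\qedhere$$
\end{proof}

\begin{lemma}\label{mod}
Let $\gamma=2/3$ if $\kappa=\circ$, and $\gamma=3/2$ if $\kappa$ is a cap contained in $\{||\xi|-1|\le\frac1{20}\}$. Then for $L\le1$,
$$\|M_{\ge L}(1_Iu_\kappa)\|\lesssim(L^{-1/2}+h^\gamma L^{-1})\,d_1.$$
\end{lemma}

\begin{proof}
Let $\|G\|=1$ and $z=\cL^{-1}M_{\ge L}\chi_\kappa(D)G$, defined by its symbol. Then $\|z\|\lesssim L^{-1}$ and $\|\cL z\|\lesssim1$. By \eqref{en2} with $t_0\to-\infty$, and by \eqref{M},
$$\|z\|_{\Gamma_\kappa}+\|M_{\ge c_0K_\kappa^3}(1_Iz)\|\lesssim L^{-1/2}.$$
The pairing of $M_{\ge L}(1_Iu_\kappa)$ with $G$ is
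$$\int_I(u,\cL z)\,dt=\big[(u,z)\big]_0^T-\int_I(Q(u^\sharp,u^\sharp),z)\,dt-2\int_I(Q(U,u^\sharp),z)\,dt.$$
The first two terms are $O(L^{-1/2}d_1)$, by Lemma \ref{HHH}. On the spectrum of $z$, the function $1_IQ(U,u^\sharp)$ is $O(h^{2/3}d_1)$ in $L^2$, by \eqref{U}. If $\kappa$ is near the unit circle, only $O(1)$ caps with $\beta\sim1$ contribute to $u^\sharp$. Then \eqref{b1} improves this bound to $d_1\sum_{N\le N_0}N^{1/2}d_N\lesssim h^{3/2}d_1$.
\end{proof}

\subsubsection{High frequencies}

\begin{lemma}\label{high}
For $\kappa\in\mathcal K$ and $K=K_\kappa$, we have $\sigma_\kappa^3\|u_\kappa\|^2_{\Gamma_\kappa}\lesssim\|u_\kappa(0)\|_{L^2}^2+Sd_K^2$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_\kappa$ and $\beta=\beta_\kappa$. Let $\tilde P$ be a smooth radial cutoff to $|\xi|\sim K$, supported in $|\xi|\ge N_1/64$ and equal to $1$ within $4N_0$ of $\supp\chi_\kappa$. Put
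$$\tilde u=1_IK^{1/2}|D|^{-1/2}\tilde Pu,\qquad w=\chi_\kappa(D)\tilde u,\qquad\cA=\tilde P|D|^{1/2}A_U|D|^{1/2}\tilde P.$$
By \eqref{AB}, $\cL w=\cA w+F_1+F_2+F_3$ on $I$, where
\begin{gather*}
F_1=K^{1/2}|D|^{-1/2}\chi_\kappa(D)Q(u^\sharp,u^\sharp),\qquad F_2=[\chi_\kappa(D),\cA]\tilde u,\\
F_3=K^{1/2}|D|^{1/2}\chi_\kappa(D)B_U\overline{u^\sharp}.
\end{gather*}
The coefficients of $A_U$ are bounded by $C\sum_{N\le N_0}Nd_N\lesssim h^2$, while the radius of $\Gamma_\kappa$ is $\gtrsim h^{3/2}$. So Lemma \ref{energy} applies for $h$ small. The free extensions outside $I$ are controlled by \eqref{en2}. It therefore suffices to prove
\begin{equation}\label{goal}
\Big|\int(F_j,z)\,dt\Big|\lesssim S\sigma^{-3}d_K^2,\qquad z=\Phi w,
\end{equation}
for $\Phi$ as in \eqref{en1}. By \eqref{Lhigh} and Lemma \ref{Phi},
\begin{equation}\label{z}
\|z\|_{L^\infty L^2}\lesssim d_K,\quad\|z\|_{\Gamma_\kappa}\lesssim\sigma^{-3/2}d_K,\quad\|M_{\ge c_0K^3}z\|\lesssim\sigma^{-2}K^{-1}d_K.
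\end{equation}
For $F_1$, \eqref{goal} now follows from Lemma \ref{HHH}.

\smallskip\noindent{\it The commutator $F_2$.} The operator $\cA$ is a sum of terms $m_1(D)\,a_N\,m_2(D)$, $N\le N_0$. Here $a_N$ is a dyadic piece of $\zeta$ or $V$, and $m_1,m_2$ have kernels of size $O(K^{1/2})$ in $L^1$. If $G$ is the kernel of $\chi_\kappa(D)$, then
$$[\chi_\kappa(D),a_N]f(x)=-\int_0^1\!\!\int G(y)\,y\cdot\nabla a_N(x-\lambda y)\,f(x-y)\,dy\,d\lambda,$$
and $\||y|G\|_{L^1}\lesssim\beta^{-1}$. If $\kappa$ is a cap, we pair $\nabla a_N$ with $z$ by \eqref{b1} and put $\tilde u$ in $L^2$. By \eqref{sums} we get
$$\frac K\beta\sum_{N\le N_0}N\Big(\frac N{K\beta}\Big)^{1/2}d_N\cdot T_*^{1/2}d_K\cdot\sigma^{-3/2}d_K\lesssim S\sigma^{-3}d_K^2.$$

Let now $\kappa=\circ$. Take a radial multiplier $\Pi$ equal to $1$ for $N_1/2\le|\xi|\le r_*+\beta_1/2$ and supported in $N_1/4\le|\xi|\le r_*+\beta_1$. Both $\Pi\tilde u$ and $\Phi\Pi w$ have their spectra in the set where $\chi_\circ=1$. Therefore
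$$([\chi_\circ(D),\cA]\Pi\tilde u,\Phi\Pi w)=0.$$
Each remaining term contains $(1-\Pi)\tilde u$ or $\Phi(1-\Pi)w$. Up to multipliers, $(1-\Pi)\tilde u$ and $(1-\Pi)w$ are finite sums of pieces $1_Iu_{N'}$ with $2^{-7}N_1\le N'\le N_1$, and of caps with $\beta\sim1$. We pair $\nabla a_N$ with this factor, using $|\Phi|\le1$ and \eqref{b2} or \eqref{b1}. The result is $T_*^{1/2}\sum_NN^{3/2}d_N\,d_1^2\lesssim Sd_1^2$.

\smallskip\noindent{\it The term $F_3$.} Up to conjugation, $\int(F_3,z)\,dt$ is $K$ times a sum of integrals $\iint fw_1w_2$. Here $f$ is $u_N$ or $\bar u_N$ with $N\le N_0$, $w_1$ is $\tilde u$, and $w_2$ is $\chi_\kappa(D)z$.

Suppose that $\supp\chi_\kappa$ does not meet $\{||\xi|-1|\le\frac1{40}\}$. Then $\Lambda(\xi_1)$ and $\Lambda(\xi_2)$ have the same sign, and $|\Lambda(\xi_1)+\Lambda(\xi_2)\pm\Lambda(\xi_0)|\gtrsim K^3$. Apply \eqref{split} with $f_1=f$, not truncated in time. We put $f^>$ in $L^2L^\infty$ and $f^<$ in $L^3L^\infty$. By \eqref{Llow}, \eqref{Lhigh} and \eqref{z}, the total is at most
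$$C K\sum_{N\le N_0}\Big(K^{-3}N\|\cL u_N\|T_*^{1/2}+N^{1/2}d_NT_*^{1/6}\sigma^{-2}K^{-1}\Big)d_K^2\lesssim S\sigma^{-2}d_K^2.$$

Otherwise $K\sim\sigma\sim1$. The cap $\kappa$, and the $O(1)$ caps of $w_1$ that interact with it, lie in $\{||\xi|-1|\le\frac1{20}\}$. For $L\le h^3$ we have $L^{-1/2}\le h^{3/2}L^{-1}$. So by Lemmas \ref{mod} and \ref{Phi}, hypothesis \eqref{hyp} holds after division by $Cd_1$. Proposition \ref{tri} gives the bound $h^{-1}\sum_N\mu_Nd_N\,d_1^2\lesssim Sd_1^2$.
\end{proof}

\subsubsection{Low frequencies}

\begin{lemma}\label{low}
Let $K\le N_1$, and let $z$ have spectrum in $K/2\le|\xi|\le2K$, with $\|z\|_X\le1$. Then
$$\Big|\int_I(Q(u,u),z)\,dt\Big|\lesssim Sh^\nu d_K.$$
\end{lemma}

\begin{proof}
We go through the terms of \eqref{Qdec}.

\smallskip\noindent{\it (a) The term $Q(u^\sharp,u^\sharp)$.} If $K\le h$, Bernstein's inequality gives $K^2T_*d_1^2\lesssim S^2h^2\lesssim Shd_K$.

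Let $K>h$, so that $d_K\sim K^{-s}d_1$. Split $u^\sharp$ into the sum of the caps $u_\kappa$ with $\beta_\kappa\ge\beta_0K$, which all belong to $\mathcal K$, and a remainder $u'$. In a term containing one of these caps, pair the cap with $z$ by \eqref{b1}. Counting the caps, we obtain
$$KT_*^{1/2}d_1\sum_{\beta_\kappa\ge\beta_0K}\Big(\frac K{K_\kappa\beta_\kappa}\Big)^{1/2}\sigma_\kappa^{-3/2}d_{K_\kappa}\lesssim K^{-3/2}T_*^{1/2}d_1^2\lesssim Sh^\nu d_K.$$
The spectrum of $u'$ lies in $N_0\le|\xi|\le r_*+2\beta_0K$. So Lemma \ref{res} lets us apply \eqref{split} to $Q(u',u')$ with $L\sim K^2$. By \eqref{Lhigh}, \eqref{X2} and Bernstein's inequality for $z$, this term is $\lesssim K\cdot K\cdot K^{-2}T_*^{1/2}d_1^2\lesssim Sh^\nu d_K$.

\smallskip
The other terms are $Q(u_N,u_{N'})$ with $N\le N_0$ and $N'\ge N$. Recall that $T_*^{1/6}d_N\lesssim Sh^{1/6}$.

\smallskip\noindent{\it (b) The case $N\ge K/16$.} Then $N'\sim N$ and $N'\le N_1$. Truncate the three factors to $I$ and apply \eqref{split} with $L\sim KN^2$. Estimate the factor of high modulation by \eqref{X2}, a second one by \eqref{str}, and the third in $L^6L^2$. This gives
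$$K(KN^2)^{-1/2}N^{1/2}T_*^{1/6}d_N^2\lesssim(K/N)^{1/2}Sh^{1/6}d_K,$$
which can be summed over $N$.

\smallskip\noindent{\it (c) The case $N<K/16$, $N'\le N_1$.} Then $N'\sim K$. A direct use of \eqref{str} gives
$$KN^{1/2}T_*^{2/3}d_Nd_K\lesssim KN^{1/2}h^{-7/3}Sd_K.$$
The sum of these bounds is $O(h^{1/15}Sd_K)$ if $K\le h^{8/5}$, and also if it is restricted to $N\le h^5$.

For $K>h^{8/5}$ there remain $O(|\log h|)$ values of $N$. Apply \eqref{split} with $L\sim NK^2$, $f_1=u_N$, $f_2=1_Iu_{N'}$ and $f_3=1_Iz$. In the first term use \eqref{Llow} for $f_1^>$ and \eqref{str} for $f_3$. In the other two use \eqref{str} for $f_1^<$, and \eqref{X2}. We get
$$KT_*^{1/6}\big(L^{-1}Sh^{5/3}NK^{1/2}+L^{-1/2}N^{1/2}d_N\big)d_K\lesssim\big(h^{5/6}K^{-1/2}+h^{1/6}\big)Sd_K.$$
This is $O(h^{1/30}Sd_K)$, which suffices because $\nu<1/30$.

\smallskip\noindent{\it (d) The case $N<K/16$, $N'>N_1$.} Then $N_1/4\le K\le N_1<N'\le4N_1$, and $u_{N'}=P_{N'}u_\circ$. Pairing $u_N$ with $z$ by \eqref{b2} gives $N^{1/2}h^{-3/2}Sd_1$. The sum over $N\le h^{19/6}$ is $O(h^{1/12}Sd_1)$.

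For larger $N$ we split as in (c), with $L\sim N$. The first and third terms of \eqref{split} are estimated as before. In the second we use \eqref{b2} for $f_1^<f_3$ and Lemma \ref{mod} for $f_2^>$. This gives
$$N^{1/2}d_N\big(N^{-1/2}+h^{2/3}N^{-1}\big)d_1\lesssim\big(h+h^{5/3}N^{-1/2}\big)Sd_1\lesssim h^{1/12}Sd_1.$$
Again there are $O(|\log h|)$ values of $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
For $h^2\le K\le N_1$, estimates \eqref{X3}, \eqref{Llow} and Lemma \ref{low} give
$$\omega(K)\|u_K\|_X\lesssim\omega(K)\|u_K(0)\|_{L^2}+h^{\nu/2}S^2.$$
There are $O(|\log h|)$ such $K$. For $K<h^2$ we use $\|u_K\|_X\lesssim\|u_K(0)\|_{L^2}+T_*^{1/2}\|\cL u_K\|$ instead. By \eqref{Llow} the last term, multiplied by $\omega(K)$, is $O(S^2Kh^{-11/6})$, which is summable. Adding the bounds of Lemma \ref{high}, multiplied by $\omega(K)^2$, we obtain \eqref{boot}.

Since $S$ is continuous in $T$, it follows that $S\lesssim\delta$ when $\delta_0$ is small. Hence $\|\omega(|D|)u\|_{L^\infty L^2}\lesssim\delta$, and we let $K^*\to\infty$.
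\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda=\max(1,R/\delta_0)$ and $h=\lambda\sqrt\epsilon$. If $h>h_0$, then $\epsilon$ is bounded below in terms of $R$ and $s$, and the local theory of \cite{LPS} gives the result. Suppose that $h\le h_0$. We have
$$\lambda\|u\|_{H^s_h}\le\|u\|_{H^s_{\sqrt\epsilon}}\le\lambda^{1+s}\|u\|_{H^s_h},$$
so $\|u(0)\|_{H^s_h}\le\delta_0$. By Proposition \ref{apriori}, $\|(\eta,\bv)(t)\|_{H^s}\lesssim\lambda^s\|(\eta_0,\bv_0)\|_{H^s}$ as long as the solution exists and $t\le\sqrt\epsilon\,h^{-5}=\lambda^{-5}\epsilon^{-2}$. Repeated use of Theorem A continues the solution up to that time.
\end{proof}

\section{Optimality of the time scale}

We now prove Theorem \ref{sharp}. The mechanism is the classical parametric instability of a wave train. Its role in long wave limits is discussed in \cite{Sch}. In the original variables, the train has length of order $\epsilon^{-2}$, width of order $\epsilon^{-1}$ and amplitude of order $\epsilon^{3/2}$. We control the errors in analytic norms with a time dependent radius, a device used for instance in \cite{FT}.

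We work with \eqref{eq} and $h=\sqrt\epsilon$. Fix $B$ such that $(\cosh(B/5)-1)\delta\ge8M$. We will then choose $\rho$ small, and then $\mu$ small. Set
$$A=\mu h^5,\qquad t_1=B/A.$$
Constants $C_B$ depend only on $B$, and $o(1)$ refers to $h\to0$ with the other parameters fixed. In this section we normalize $f=\int\hat fe^{ix\cdot\xi}d\xi$ and put $|f|_\varrho=\int e^{\varrho|\xi|}|\hat f|\,d\xi$.

\subsection{Resonant plane waves}
Since $\Lambda(1+y)=-2y+O(y^2)$, there are $r_1=1+\frac h4+O(h^2)$ and $r_2=r_1-h$ such that $\Lambda(r_1)+\Lambda(r_2)=\Lambda(h)$. Let $\xi_0=(h,0)$, $\xi_1=(r_1,0)$, $\xi_2=(-r_2,0)$ and $\vartheta_j=\xi_j\cdot x-t\Lambda(\xi_j)$. Then $\vartheta_0=\vartheta_1+\vartheta_2$.

Let $P=Ae^{i\vartheta_0}$ and $W_0=\alpha_1(t)e^{i\vartheta_1}+\alpha_2(t)e^{i\vartheta_2}$. By \eqref{AB}, $B_P\overline{W_0}=\frac i2A\cos\vartheta_0\,\overline{W_0}$. So the terms with phases $\vartheta_1,\vartheta_2$ in $\cL W_0-2Q(P,W_0)$ vanish if
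$$\alpha_1'=\tfrac i4Ar_1\bar\alpha_2,\qquad\alpha_2'=\tfrac i4Ar_2\bar\alpha_1.$$
We take $\alpha_1(0)=1$ and $\alpha_2(0)=0$. Then $\alpha_1(t)=\cosh(\frac14A\sqrt{r_1r_2}\,t)$, and $\alpha_1(t_1)\ge\cosh(B/5)$.

The other terms have phases $\vartheta_1\pm\vartheta_0$, $\vartheta_2\pm\vartheta_0$, $-\vartheta_1-\vartheta_0$ and $-\vartheta_2-\vartheta_0$. Their modulations are respectively $3h$, $h$, $2h$ and $6h$, up to $O(h^2)$. On $[0,t_1]$ their coefficients are at most $C_BA$, with time derivatives at most $C_BA^2$. Dividing them by the symbol of $\cL$ gives a correction $W-W_0$, which is a finite sum of plane waves with coefficients at most $C_BA/h$. The resulting $W$ satisfies
\begin{equation}\label{W}
\cL W=2Q(P,W)+\mathcal E,
\end{equation}
where $\mathcal E$ is a finite sum of plane waves with coefficients at most $C_BA^2/h=o(A)$. All frequencies of $W$ and $\mathcal E$ lie on the $\xi'$ axis, within $O(h)$ of $(\pm1,0)$.

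\subsection{Proof of Theorem \ref{sharp}}

\noindent{\it The data.} Let $\hat a$ be the multiple of the indicator of $\{|\xi'|\le\rho^2A,\ |\xi''|\le\rho(Ah)^{1/2}\}$ with $\int\hat a=1$. Let $\hat g$ be the positive multiple of the indicator of $\mathcal B=\{|\xi'|\le\rho A,\ |\xi''|\le(\rho A)^{1/2}\}$ with $\|ge^{i\xi_1\cdot x}\|_{H^s_h}=\delta/2$. We consider the two solutions $p,u$ of \eqref{eq} with
$$p(0)=Aae^{i\xi_0\cdot x},\qquad u(0)=p(0)+ge^{i\xi_1\cdot x}.$$
We have $\|p(0)\|_{H^s_h}\sim h^{-1}A(\rho^3A^{3/2}h^{1/2})^{-1/2}=\mu^{1/4}\rho^{-3/2}$. Given $\rho$, we choose $\mu$ so that this norm is at most $\delta/2$. Then both data have norm at most $\delta$. Also $|g|_0\lesssim\delta h^{1+s}A^{3/4}=o(A)$.

\smallskip\noindent{\it Existence.} Let $\varrho=\varrho(t)=C_1A(t_1-t)$, where $C_1$ is a large absolute constant. The symbols of $Q$ are $O(|\xi|)$, where $\xi$ is the output frequency. Hence
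\begin{equation}\label{Qa}
|Q(f_1,f_2)|_\varrho\lesssim|\nabla f_1|_\varrho|f_2|_\varrho+|f_1|_\varrho|\nabla f_2|_\varrho.
\end{equation}
For the equation truncated to a disc of frequencies, Young's inequality gives
\begin{align*}
\tfrac d{dt}|u|_{\varrho+1}&\le(C|u|_{\varrho+1}-C_1A)\,\big||D|u\big|_{\varrho+1},\\
\tfrac d{dt}\|e^{(\varrho+1)|D|}u\|_{L^2}^2&\le(C|u|_{\varrho+1}-2C_1A)\,\||D|^{1/2}e^{(\varrho+1)|D|}u\|_{L^2}^2.
\end{align*}
At $t=0$ we have $|u|_{\varrho+1}=(1+o(1))A$. So both norms are nonincreasing. Removing the truncation, we obtain a solution $u\in C([0,t_1];H^\infty)$ with $|u|_{\varrho+1}\le2A$. The same holds for $p$.

Similarly, suppose that $|q|_{\varrho+1}\le4A$, that $\cL e=Q(q,e)+F$, and that $|e|_{\varrho+1/2}$ is bounded. Then \eqref{Qa} and Gronwall's lemma give
\begin{equation}\label{lin}
|e(t)|_{\varrho(t)}\le C_B\Big(|e(0)|_{\varrho(0)}+\int_0^t|F|_\varrho\,dt'\Big),\qquad0\le t\le t_1.
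\end{equation}

\smallskip\noindent{\it The long wave.} Apply \eqref{lin} to the components of $\nabla u$, with $q=2u$ and $F=0$. We get $|\nabla u|_\varrho=o(A)$, and so $|Q(u,u)|_\varrho=o(A^2)$. Hence $|u-e^{-it\Lambda}p(0)|_\varrho=o(A)$. The same holds for $p$. On the spectrum of $p(0)$ we have $|\Lambda(\xi)-\Lambda(h)|\lesssim\rho^2A$. Therefore $q=u+p$ satisfies
\begin{equation}\label{q}
|q-2aP|_\varrho+|\nabla(q-2aP)|_\varrho\le(C_B\rho^2+o(1))A.
\end{equation}

\smallskip\noindent{\it The short waves.} Since $\cL(u-p)=Q(q,u-p)$, the error $e=u-p-gW$ solves $\cL e=Q(q,e)+F$. By \eqref{W},
\begin{align*}
F={}&Q(q-2aP,gW)+2\big(Q(aP,gW)-agQ(P,W)\big)\\
&+2(ag-g)Q(P,W)+\big(g\cL W-\cL(gW)\big)-g\mathcal E.
\end{align*}
Each of the five terms has norm $|\cdot|_\varrho$ at most $(C_B\rho+o(1))A|g|_0$. For the first this follows from \eqref{Qa} and \eqref{q}. For the second, the symbols of $Q$ vary by $o(1)$ over the rectangles involved, because $(Ah)^{1/2}=o(h)$. For the third, $\|\hat g(\cdot-\xi)-\hat g\|_{L^1}\lesssim(\rho+o(1))|g|_0$ when $\xi\in\supp\hat a$. For the fourth, $\Lambda$ varies by $O(\rho A)$ on the translate of $\mathcal B$ by any frequency of $W$. The fifth is $o(A)|g|_0$.

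Also $|e(0)|_{\varrho(0)}=o(1)|g|_0$. By \eqref{lin}, $|e(t_1)|_0\le(C_B\rho+o(1))|g|_0$. We fix $\rho$ so that $C_B\rho\le1/2$. Then, for $h$ small,
$$\int_{\xi_1+\mathcal B}|\widehat{(u-p)}(t_1,\xi)|\,d\xi\ge(\cosh(B/5)-1)\,|g|_0.$$
As $\hat g$ is constant on $\mathcal B$, the Cauchy-Schwarz inequality yields
$$\|(u-p)(t_1)\|_{H^s_h}\ge(1-o(1))(\cosh(B/5)-1)\,\delta/2\ge2M.$$
So at least one of $u(t_1)$ and $p(t_1)$ has norm at least $M$. In the original variables $t_1$ is the time $(B/\mu)\epsilon^{-2}$, and Theorem \ref{sharp} follows with $T_1=B/\mu$. \qed

\section{Final comments}

Theorem \ref{sharp} concerns bounds that are uniform on balls of $H^s$, and its data depend on $\epsilon$. It does not assert blow-up, and we do not know whether the instability leads to a singularity at a later time.

Theorem \ref{main} provides uniform bounds for the model up to the time scale at which the terms neglected in its derivation may become significant. A comparison with water waves on that scale would also require existence for the water wave system and a stability estimate uniform in $\epsilon$. We have proved neither.

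\end{document}
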